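\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{A\hspace{-3pt}}
\newtheorem*{condH}{Condition H$(q)$}

\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\title{Rosenthal-type inequalities for Markov chains\\ with the Gaussian constant and optimal remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $L^p$ norm of an additive functional of a geometrically ergodic Markov chain equals that of its Gaussian limit up to an additive remainder, and we find the optimal order of this remainder jointly in $p$, the sample size and the mixing time. The results cover uniformly ergodic, $V$-uniformly ergodic and Wasserstein contracting kernels. They require neither reversibility nor a lower bound on the asymptotic variance, and they give Bernstein inequalities with the exact Gaussian constant. The remainder in fact bounds the Wasserstein distance of order $p$ to the Gaussian law. The proof combines Khas'minskii's lemma, on a time scale set by the asymptotic variance, with a zero-free disc for the Laplace transform.
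\end{abstract}

\section{Introduction}

For independent centered variables $Y_1,\dots,Y_n$ whose sum has variance $s^2$, Rosenthal's inequality in the form of \cite{pinelis} reads
\begin{equation}\label{eq:indep}
\Big\|\sum_{k\le n}Y_k\Big\|_p\le C\sqrt p\,s+Cp\,\big\|\max_{k\le n}|Y_k|\big\|_p,\qquad p\ge2 .
\end{equation}
We study the same question for
\[
S_n=S_n(f)=\sum_{k=0}^{n-1}\{f(Z_k)-\pi(f)\},
\]
where $(Z_k)$ is a Markov chain with kernel $Q$, invariant law $\pi$, initial law $\xi$ and mixing time $\tau$. Let $\sigma_\pi^2(f)$ be the asymptotic variance, and put
\[
N=\lceil n/\tau\rceil,\qquad \Lambda=\log(e+N/p).
\]

Durmus, Moulines, Naumov, Samsonov and Sheshukova \cite{source} bounded $\|S_n\|_p$ by $60\sqrt2\,e\sqrt{pn}\,\sigma_\pi(f)$ plus a remainder, under three notions of geometric ergodicity. Each of their remainders contains a term of order $n^{1/4}\tau^{3/4}$. For bounded functions of uniformly ergodic chains, Peng, Xin and Zhang \cite{pxz} have since obtained the remainder $Cp\tau\|f\|_\infty$, with an unspecified universal constant in the leading term.

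We prove a two-sided inequality with the exact leading constant. Let $G$ be a standard Gaussian variable and $\gamma_p=\|G\|_p\le\sqrt p$. Define
\[
\Err_{p,\xi}(f)=\inf\big\|S_n-\sqrt n\,\sigma_\pi(f)\,G\big\|_p ,
\]
where the infimum runs over all couplings of $G$ with the law of $S_n$ under $\PP_\xi$. The triangle inequality gives
\begin{equation}\label{eq:main}
\Big|\,\|S_n\|_{p,\xi}-\gamma_p\sqrt n\,\sigma_\pi(f)\Big|\le\Err_{p,\xi}(f).
\end{equation}
The table lists our bounds on $\Err_{p,\xi}(f)$ for $n\ge\tau$, omitting factors that do not depend on $p,n,\tau$. Its last two rows apply to $V$-uniformly ergodic kernels and, for weighted Lipschitz functions, to Wasserstein contracting kernels.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Setting & Remainder in \cite{source} & Bound on $\Err_{p,\xi}(f)$\\
\hline
uniform, $|f|\le1$ & $\tau p\log(2p)N^{1/4}$ & $\tau p$\\
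uniform, $\pi(|f|^p)\le1$, $\xi=\pi$ & not covered & $\tau pN^{1/p}$\\
$|f|\le\log^\beta V$ & $\tau p^{2+\beta}\log(2p)(N^{1/4}+\log^{1+\beta}n)$ & $\tau p(\Lambda^{1+\beta}+p^\beta)$\\
$|f|\le V^{1/p}$ & $\tau p^2\log(2p)(N^{1/4}+n^{1/p})$, if $|f|\le V^{1/(2p)}$ & $\tau pN^{1/p}(p\wedge\Lambda)$\\
\hline
\end{tabular}
\end{center}

The bounds for $|f|\le1$, $|f|\le\log^\beta V$ and $|f|\le V^{1/p}$ are optimal throughout the range $3\le p\le n/(4\tau)$. They remain optimal if one asks only for the upper bound in \eqref{eq:main} and allows an arbitrarily large leading constant. Unlike \cite{source}, we do not compute the absolute constants in the remainders.

The proof first bounds $\E e^{\lambda S_n}$ for real $\lambda$, with the correct variance but a poor constant. It then shows that $\E e^{\lambda S_n}$ has no zero in a complex disc. Together these two facts control all cumulants, which restores the exact constant.

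Section~\ref{sec:main} states the results, Section~\ref{sec:lit} compares them with earlier work, and Section~\ref{sec:app} gives two applications. The proofs are in Section~\ref{sec:proofs}, and two general lemmas are in the appendix.

\medskip
\noindent\textbf{Notation and definitions.}
The state space $(\Z,\mathcal Z)$ is any measurable space unless we say otherwise. Throughout, $n,\tau\ge1$ are integers and $p\ge2$ is real. The letters $C,c$ denote positive absolute constants that may change between occurrences, and a subscript shows any dependence on a parameter. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{p,\xi}$ for the norm of $L^p(\PP_\xi)$, and $\bar f=f-\pi(f)$. For a signed measure $\mu$, set $\|\mu\|_V=|\mu|(V)$ and $\|\mu\|_{\rm TV}=|\mu|(\Z)$. For $f:\Z\to\R^d$, set
\[
\sigma_\pi^2(f)=\pi(|\bar f|^2)+2\sum_{k\ge1}\pi(\langle\bar f,Q^k\bar f\rangle).
\]
This series converges under the hypotheses of each theorem below. For a cost $\dist\ge0$, $\mathbf W_\dist(\mu,\nu)$ is the infimum of $\E D$ over random triples $(Y,Y',D)$ with $Y\sim\mu$, $Y'\sim\nu$ and $D\ge\dist(Y,Y')$. When $\dist$ is measurable, this is the usual transport cost.

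\section{Main results}\label{sec:main}

\subsection{Uniformly geometrically ergodic Markov kernels}

\begin{assumption}\label{A1}
The law $\pi$ is invariant, and $\frac12\|\delta_zQ^k-\pi\|_{\rm TV}\le4^{-\lfloor k/\tau\rfloor}$ for all $z\in\Z$ and $k\ge0$.
\end{assumption}

\begin{theorem}\label{th:uge}
Assume A\ref{A1} and let $f:\Z\to\R$ be measurable.
\begin{itemize}
\item[(i)] If $f$ is bounded, then $\Err_{p,\xi}(f)\le Cp\tau\|f\|_\infty$ for every $\xi$.
\item[(ii)] If $\pi(|f|^p)<\infty$ and $\zeta_1,\dots,\zeta_N$ are independent with law $\pi$, then
\[
\Err_{p,\pi}(f)\le Cp\tau\,\big\|\max_{j\le N}|f(\zeta_j)|\big\|_p .
\]
\end{itemize}
\end{theorem}

The bound in (ii) is the last term of \eqref{eq:indep} for the $N$ independent variables $\tau f(\zeta_j)$.

To obtain tail bounds, apply Markov's inequality under an optimal coupling. For $x\ge0$ and $t\ge2$, this gives
\begin{equation}\label{eq:tail}
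\PP_\xi\big(|S_n|>x\sqrt n\,\sigma_\pi(f)+e\,\Err_{t,\xi}(f)\big)\le\PP(|G|>x)+e^{-t}.
\end{equation}
Since $\PP(|G|>\sqrt{2t})\le e^{-t}$, we recover Bernstein's inequality with its classical leading term.

\begin{corollary}
Under A\ref{A1}, for every bounded measurable $f:\Z\to\R$, every $\xi$ and every $t\ge2$,
\[
\PP_\xi\big(|S_n|>\sqrt{2nt}\,\sigma_\pi(f)+C\tau t\|f\|_\infty\big)\le2e^{-t}.
\]
\end{corollary}

\subsection{$V$-uniformly geometrically ergodic Markov kernels}

Fix a measurable function $V:\Z\to[e,\infty)$ and a constant $\varkappa\ge1$. Let $\cV$ be any finite number such that
\[
\cV\ge\varkappa\{\pi(V)+\xi(V)\}.
\]

\begin{assumption}\label{A2}
The law $\pi$ is invariant, $\pi(V)<\infty$, and for all $z,z'\in\Z$ and $k\ge0$,
\[
\|\delta_zQ^k-\delta_{z'}Q^k\|_V\le\varkappa\,4^{-\lfloor k/\tau\rfloor}\{V(z)+V(z')\}.
\]
\end{assumption}

\begin{theorem}\label{th:vge}
Assume A\ref{A2} and let $f:\Z\to\R$ be measurable. If $|f|\le V^{1/p}$, then
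\begin{equation}\label{eq:poly}
\Err_{p,\xi}(f)\le Cp\tau(\cV N)^{1/p}\{\log\cV+p\wedge\Lambda\}.
\end{equation}
If $|f|\le\log^\beta V$ for some $\beta\ge0$, then
\begin{equation}\label{eq:log}
\Err_{p,\xi}(f)\le C_\beta\,p\tau\{(\log\cV+\Lambda)^{1+\beta}+p^\beta\log\cV\}.
\end{equation}
\end{theorem}

The growth condition $|f|\le V^{1/p}$ is the one conjectured to suffice in \cite[Section~2.2]{source}. Substituting \eqref{eq:log} in \eqref{eq:tail} gives a Bernstein inequality whose leading term is again $\sqrt{2nt}\,\sigma_\pi(f)$.

\subsection{Markov kernels contracting a Wasserstein semi-metric}

Here $\Z$ is Polish, and $\mathsf c:\Z^2\to[0,1]$ is Borel, symmetric and zero on the diagonal. For $W:\Z\to[1,\infty)$ let $\bar W(z,z')=\{W(z)+W(z')\}/2$. Denote by $[f]_{\alpha,W}$ the least $a$ such that
\[
|f|\le aW^\alpha,\qquad|f(z)-f(z')|\le a\,\mathsf c^{1/2}(z,z')\bar W^\alpha(z,z').
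\]

\begin{assumption}\label{A3}
The law $\pi$ is invariant, $\pi(V)<\infty$, and the cost $\dist_0=(\mathsf c\bar V)^{1/2}$ satisfies, for all $z,z'\in\Z$ and $k\ge0$,
\[
\mathbf W_{\dist_0}(\delta_zQ^k,\delta_{z'}Q^k)\le\varkappa^{1/2}2^{-\lfloor k/\tau\rfloor}\dist_0(z,z').
\]
\end{assumption}

The Wasserstein assumption of \cite{source} concerns every exponent $\alpha\in(0,1/2]$. Its single case $\alpha=1/2$ implies A\ref{A3}, with $\varkappa=4\varsigma^2\varkappa_{\mathsf c}$ in the notation of that paper.

\begin{theorem}\label{th:wge}
Assume A\ref{A3} and let $f:\Z\to\R$ be measurable. If $[f]_{\beta,\log V}\le1$, then \eqref{eq:log} holds. The bound \eqref{eq:poly} holds in each of the following cases:
\begin{itemize}
\item[(a)] $[f]_{1/p,V}\le1$ and $\sup_k\xi Q^k(V)\le\cV$, the latter being automatic when $\xi=\pi$;
\item[(b)] $[f]_{1/(2p),V}\le1$.
\end{itemize}
\end{theorem}

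For vector-valued functions we obtain the same remainders, but not the exact leading constant.

\begin{theorem}\label{th:vec}
There is an absolute constant $C_0$ such that Theorems~\ref{th:uge}--\ref{th:wge} hold for $f:\Z\to\R^d$, with constants independent of $d$, when $\Err_{p,\xi}(f)$ is replaced by
\[
\Err'_{p,\xi}(f)=\|S_n\|_{p,\xi}-C_0\sqrt{pn}\,\sigma_\pi(f).
\]
\end{theorem}

\subsection{Optimality of the remainders}

\begin{theorem}\label{th:low}
Let $A\ge1$, $\beta\ge0$ and $3\le p\le n/(4\tau)$. In each of the following cases there are a kernel on a finite set and a real function $f$ such that
\[
\|S_n\|_{p,\pi}\ge A\sqrt{pn}\,\sigma_\pi(f)+c_{A,\beta}\,\mathsf R .
\]
\begin{itemize}
\item[(a)] A\ref{A1} holds, $|f|\le1$, and $\mathsf R=p\tau$.
\item[(b)] A\ref{A2} holds with $\varkappa=2$ and $\pi(V)\le7$, $|f|\le V^{1/p}$, and $\mathsf R=p\tau N^{1/p}(p\wedge\Lambda)$.
\item[(c)] A\ref{A2} holds with $\varkappa=2$ and $\pi(V)\le7$, $|f|\le\log^\beta V$, and $\mathsf R=p\tau(\Lambda^{1+\beta}+p^\beta)$.
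\end{itemize}
In (b) and (c), A\ref{A3} also holds with $\mathsf c(z,z')=\one\{z\ne z'\}$ and $\varkappa=2$. Moreover $[f]_{1/p,V}\le2$ in (b), and $[f]_{\beta,\log V}\le2^\beta$ in (c).
\end{theorem}

We make no optimality claim about the dependence on $\cV$.

\section{Literature review}\label{sec:lit}

\textbf{Martingale methods.}
The closest results are \cite{source} and \cite{pxz}. Both solve the Poisson equation and apply a martingale Rosenthal inequality, whose constant then appears in the leading term. The quadratic variation is handled by a dyadic recursion in \cite{source}, and through the spectral gap of a skeleton chain in \cite{pxz}. The second paper treats matrices and running maxima, which we do not. It also contains a bound for unbounded functions of $V$-ergodic chains. The case of Theorem~\ref{th:vec} with $f$ bounded and A\ref{A1} is therefore known from \cite{pxz}, apart from a term $\log d$. To our knowledge, the bounds on $\Err_{p,\xi}$ and the matching lower bounds are new.

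\textbf{Regeneration and spectral methods.}
Bernstein inequalities with the asymptotic variance were obtained by regeneration in \cite{ab} under strong aperiodicity, and in \cite{lem} for bounded $f$. A factor $\log n$ is known to be unavoidable in that setting \cite{adam,lem}. Theorem~\ref{th:low} exploits the same phenomenon of rare long excursions. Spectral arguments give the asymptotic variance for reversible chains \cite{paulin}. For non-reversible chains, see \cite{jsf,hl,zhu}, which work under spectral gap or Poincar\'e-type conditions.

\textbf{Gaussian approximation in transport distances.}
For independent summands, see \cite{rio,bobkov}. Zaitsev \cite{zaitsev} proved a transport bound under the Statulevi\v cius condition on cumulants, and the second half of our Lemma~\ref{lem:gauss} is a version of his result. Rates for dependent sequences are given in \cite{hl2,jirak,zx1,zx2}, and a strong approximation for bounded functions of Markov chains in \cite{mr}. For a fixed chain with $\sigma_\pi(f)>0$ and extra moments, such results can give a smaller order in $n$ than Theorem~\ref{th:vge}. This is consistent with Theorem~\ref{th:low}, whose examples depend on $n$. A Rosenthal inequality needs a bound that is uniform in $\sigma_\pi(f)$ and sharp in both $p$ and $\tau$, and we know of no earlier transport bound of this kind for these chains.

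\textbf{Origin of the tools.}
The factorization $g^2-(Qg)^2=\bar f\,(g+Qg)$ is used as in \cite{source}. Lemma~\ref{lem:khas} is due to Khas'minskii \cite{khas}. Our weighted norms are modeled on \cite{hms}. Lemma~\ref{lem:zero} is a quantitative form of Nagaev's perturbation method \cite{nagaev}, written with an invariant complex cone in the spirit of \cite{rugh}. The passage from zero-free regions to cumulant bounds is classical; see \cite{djs,ms}.

\section{Applications}\label{sec:app}

\subsection{Diffusion-based MCMC methods}

Consider a Langevin sampler with step size $\gamma\le1$ and invariant law $\pi_\gamma$. Suppose that A\ref{A2} holds with $\tau\asymp1/\gamma$ and with $\cV$ bounded in $\gamma$, as in \cite[Section~4.2]{source}. If $|f|\le\log^\beta V$ and $t\ge2$, then \eqref{eq:tail} and \eqref{eq:log} show that, with probability at least $1-2e^{-t}$,
\[
\frac{|S_n|}n\le\sigma_{\pi_\gamma}(f)\sqrt{\frac{2t}n}+C'\,\frac{t\{\log^{1+\beta}(e+\gamma n)+t^\beta\}}{\gamma n},
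\]
where $C'$ does not depend on $n,\gamma,t$. The correction in \cite{source} is of order $(\gamma n)^{-3/4}$.

\subsection{Linear stochastic approximation}

Let $\theta_k=\theta_{k-1}-\gamma(\mathbf A_k\theta_{k-1}-\mathbf b_k)$ with i.i.d.\ data $(\mathbf A_k,\mathbf b_k)$, and let $\pi_\gamma$ be an invariant law with mean $\theta^\star$. Suppose that $\E\|\prod_{i\le k}(I-\gamma\mathbf A_i)\|\le K2^{-k/\tau}$ with $\tau\asymp1/\gamma$. Suppose also that $1+\|\theta_k-\theta^\star\|_p\le K$ for all $k$, both under $\xi$ and under $\pi_\gamma$. Estimates of this type are recalled in the supplement of \cite{source}. Proposition~\ref{prop:general} below, with the Euclidean metric, $U(\theta)=1+|\theta-\theta^\star|$ and $q=p$, gives for $\gamma n\ge1$
\[
\Big\|\frac1n\sum_{k<n}\theta_k-\theta^\star\Big\|_p\le C_0\sqrt{\frac{p\operatorname{Tr}\Sigma_\gamma}n}+\frac{C'p^2}{(\gamma n)^{1-1/p}} .
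\]
Here $\Sigma_\gamma$ is the asymptotic covariance, and $C'$ depends only on $K$ and the constants in $\tau\asymp1/\gamma$.

\section{Proofs}\label{sec:proofs}

\subsection{Outline of the proof technique}

Suppose that A\ref{A1} holds and $|f|\le1$, and write $\sigma=\sigma_\pi(f)$. The martingale $\mathsf M$ given by the Poisson equation satisfies $\E_z\mathsf M_k^2\le k\sigma^2+C\tau^2$ for every $z$. Cut time into windows of length $\tau^2/\sigma^2$, which may be much longer than $\tau$. By Khas'minskii's lemma, the quadratic variation over one window has an exponential tail of scale $\tau^2$. There are about $n\sigma^2/\tau^2$ windows, so
\[
\log\E e^{\pm cS_n/\tau}\le C(1+n\sigma^2/\tau^2).
\]
The Laplace transform has no zero in $\{|\lambda|\le c/\tau\}$. Hence the $j$-th cumulant is at most $j!\,(C\tau)^{j-2}(n\sigma^2+\tau^2)$ for $j\ge3$, and a quantile coupling concludes the argument.

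In the other settings we run this argument on a sublevel set of the Lyapunov function. We choose the set so that a skeleton of the chain spends only $O(p)$ steps outside it. One condition covers all the cases.

\begin{condH}
The law $\pi$ is invariant. There are a pseudo-metric $\dist$, a measurable function $U\ge1$ and a constant $K\ge e$ such that, for all $z,z'\in\Z$ and $k\ge0$,
\begin{gather*}
|U(z)-U(z')|\le\dist(z,z')\le U(z)+U(z'),\qquad\pi(U^q)\vee\xi Q^k(U^q)\le K^q,\\
\mathbf W_\dist(\delta_zQ^k,\delta_{z'}Q^k)\le K2^{-k/\tau}\dist(z,z').
\end{gather*}
\end{condH}

We assume H$(q)$ for some $q\in[1,p]$ in Sections~\ref{sec:aux}--\ref{sec:trunc}. All functions are measurable, and ``Lipschitz'' refers to $\dist$.

\subsection{Auxiliary lemmas under H$(q)$}\label{sec:aux}

If $h$ is $1$-Lipschitz, integrating the contraction inequality over $z'\sim\pi$ gives
\begin{equation}\label{eq:lip}
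|Q^kh-\pi(h)|\le K2^{-k/\tau}(U+K)\le2K^22^{-k/\tau}U.
\end{equation}
Set $m=\tau\lceil7+3\log_2K\rceil$ and $P=Q^m$. For such $h$,
\begin{equation}\label{eq:skel}
|P^kh-\pi(h)|\le(64K)^{-k}U,\qquad k\ge1.
\end{equation}

Fix $0<\eta\le1/(3\log K)$ and put $T=\tau/\eta$, so that $m\le CT$. For $j\in\{0,1,2\}$ and a complex or vector-valued function $h$, let $\|h\|_{(j)}$ be the least $a$ such that
\[
|h|\le aU^{j\eta},\qquad|h(z)-h(z')|\le a\{1\wedge\dist(z,z')\}^\eta\{U(z)+U(z')\}^{j\eta}.
\]
Products and inner products satisfy $\|h_1h_2\|_{(i+j)}\le2\|h_1\|_{(i)}\|h_2\|_{(j)}$. By Jensen's inequality, $|\pi(h)|\vee|\xi(h)|\le2\|h\|_{(j)}$.

\begin{lemma}\label{lem:contr}
For $j\in\{1,2\}$ and $k\ge0$, we have $\|Q^kh-\pi(h)\|_{(j)}\le C2^{-k/T}\|h\|_{(j)}$.
\end{lemma}

\begin{proof}
Let $\|h\|_{(j)}=1$. Write $\epsilon=2^{-k/\tau}$, $\dist=\dist(z,z')$, $\delta=1\wedge\dist$ and $w=U(z)+U(z')$, and note that $\dist\le\delta w$. Take a nearly optimal triple $(Y,Y',D)$ for $\delta_zQ^k$ and $\delta_{z'}Q^k$. Up to an arbitrarily small error,
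\[
a_1:=\E[1\wedge D]\le K(1\wedge\epsilon\dist),\qquad a_2:=\E[U(Y)+U(Y')]\le2K^2(1+\epsilon w),
\]
where the second bound is \eqref{eq:lip} for $U$. Hence $a_1a_2\le2K^3(\epsilon\dist+\epsilon\delta w)\le4K^3\epsilon\delta w$ and $a_2\le4K^2w$. Since $(1+j)\eta\le1$ and $K^{3\eta}\le e$, H\"older's inequality gives
\[
|Q^kh(z)-Q^kh(z')|\le a_1^\eta a_2^{j\eta}\le C\epsilon^\eta\delta^\eta w^{j\eta}.
\]
Integrating over $z'\sim\pi$ gives $|Q^kh-\pi(h)|\le C\epsilon^\eta(U+K)^{j\eta}\le C\epsilon^\eta U^{j\eta}$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $f$ is real and $\|f\|_{(0)}\le B$, then $\E_\xi e^{\lambda S_n}\ne0$ for all complex $\lambda$ with $|\lambda|\le c/(TB)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:contr}, the norm
\[
\|h\|_*=|\pi(h)|+\sup_{k\ge0}2^{k/T}\|Q^kh-\pi(h)\|_{(1)}
\]
satisfies $\|h\|_{(1)}\le\|h\|_*\le C\|h\|_{(1)}$. If $\pi(h)=0$, then $\|Qh\|_*\le2^{-1/T}\|h\|_*\le(1-\frac1{2T})\|h\|_*$.

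Let $Q_\lambda h=e^{\lambda\bar f}Qh$. Since $\|e^{\lambda\bar f}-1\|_{(0)}\le C|\lambda|B$, the operator $Q_\lambda-Q$ has $\|\cdot\|_*$-norm at most $1/(8T)$ when $c$ is small. We claim that $Q_\lambda$ preserves the cone
\[
\mathcal C=\{a(1+h):\ a\in\mathbb C\setminus\{0\},\ \pi(h)=0,\ \|h\|_*\le1/3\}.
\]
Indeed, $Q_\lambda(1+h)=1+\alpha+Qh+h'$, where $\alpha$ is a constant, $\pi(h')=0$ and $|\alpha|+\|h'\|_*\le1/(6T)$. Thus $1+\alpha\ne0$ and
\[
\|Qh+h'\|_*\le\tfrac13-\tfrac1{6T}+\|h'\|_*\le\tfrac13-|\alpha|\le\tfrac13|1+\alpha| .
\]
It follows that $Q_\lambda^n1=a(1+h)\in\mathcal C$. As $|\xi(h)|\le2/3$, we get $\E_\xi e^{\lambda S_n}=\xi(Q_\lambda^n1)\ne0$.
\end{proof}

For an integer $M\ge1$, call a level $s\ge K$ \emph{$M$-admissible} if $M\pi((2U/s-1)_+)\le1/4$. Since $(x-1)_+\le x^q$, every level $s\ge2K(4M)^{1/q}$ is $M$-admissible. Put $u_s=(U/s)^{1/2}\one\{U>s\}$.

\begin{lemma}\label{lem:exc}
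If $s$ is $M$-admissible, then
\begin{equation}\label{eq:pot}
\sum_{k\ge1}e^{-k/M}P^ku_s\le\tfrac14+\tfrac14(U/s)^{1/2}.
\end{equation}
Moreover, let $(X_k)$ be any Markov chain with kernel $P$, and let $L_s=\#\{0\le k\le N:U(X_k)>s\}$. Then
\begin{equation}\label{eq:count}
\PP(L_s\ge j)\le2^{1-j}e^{N/M}\sum_{k=0}^Ne^{-k/M}\E u_s(X_k),\qquad j\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $h=(2U/s-1)_+$ is $(2/s)$-Lipschitz. The map $\chi(x)=x\wedge\sqrt x$ is increasing, concave and subadditive, and $u_s\le\chi(h)$. By Jensen's inequality and \eqref{eq:skel},
\[
P^ku_s\le\chi\big(\pi(h)+2\cdot64^{-k}U/s\big)\le\pi(h)+\sqrt2\,8^{-k}(U/s)^{1/2}.
\]
This gives \eqref{eq:pot}, because $\sum_{k\ge1}e^{-k/M}\le M$ and $\sqrt2/7\le1/4$.

Let $\nu_1<\nu_2<\dots$ be the times at which $U(X_k)>s$, and let $a_j=\E[e^{-\nu_j/M}u_s(X_{\nu_j});\,\nu_j\le N]$. On $\{U>s\}$ the right-hand side of \eqref{eq:pot} is at most $u_s/2$. The strong Markov property therefore gives $a_{j+1}\le a_j/2$. Finally, $a_1$ is at most the sum in \eqref{eq:count}, and $\PP(L_s\ge j)\le e^{N/M}a_j$.
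\end{proof}

\subsection{Bounded functions}

We use Pinelis' inequality \cite[Theorem~4.1]{pinelis}. It states that martingale differences $D_k$ with values in a Hilbert space satisfy
\begin{equation}\label{eq:pin}
\Big\|\sum_kD_k\Big\|_p\le C\sqrt p\,\Big\|\sum_k\E[|D_k|^2\mid\mathcal F_{k-1}]\Big\|_{p/2}^{1/2}+Cp\,\big\|\max_k|D_k|\big\|_p .
\end{equation}

\begin{proposition}\label{prop:core}
Let $R$ be $M$-admissible with $M=\lceil N/p\rceil$. Suppose that $f:\Z\to\R^d$ satisfies $\|f\|_{(0)}\le B$ and $\|f\|_{(1)}\le BR^{-\eta}$. Put $b=TB$. Then $\Err'_{p,\xi}(f)\le Cpb$. If $d=1$, then also $\Err_{p,\xi}(f)\le Cpb$.
\end{proposition}

\begin{proof}
Replacing $B$ by $3B$, we may assume that $\pi(f)=0$. Write $\sigma=\sigma_\pi(f)$.

\emph{Step 1: second moments.}
Let $g=\sum_{k\ge0}Q^kf$. Then $g-Qg=f$, and Lemma~\ref{lem:contr} gives $\|g\|_{(1)}+\|Qg\|_{(1)}\le CbR^{-\eta}$. In particular $|g|\le Cb(U/R)^\eta$. Consider the martingale
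\[
\mathsf M_k=\sum_{i<k}\{g(Z_{i+1})-Qg(Z_i)\}=S_k+g(Z_k)-g(Z_0).
\]
The function $h=|g|^2-|Qg|^2=\langle f,g+Qg\rangle$ satisfies $\pi(h)=\sigma^2$ and $\|h\|_{(2)}\le CTB^2R^{-2\eta}$. Hence $m\sigma^2\le Cb^2$. By orthogonality of the increments,
\[
\E_z|\mathsf M_k|^2=\sum_{i<k}Q^i\big(Q|g|^2-|Qg|^2\big)(z)=Q^k|g|^2(z)-|g(z)|^2+\sum_{i<k}Q^ih(z).
\]
Applying Lemma~\ref{lem:contr} with $j=2$ to $|g|^2$ and to $h$, we obtain
\begin{equation}\label{eq:second}
\big|\E_z|\mathsf M_k|^2-k\sigma^2\big|\le Cb^2\{U(z)/R\}^{2\eta},\qquad k\ge0 .
\end{equation}
Since $R\ge K$, we also have $\|S_n-\mathsf M_n\|_{2,\xi}\le Cb$. Therefore
\begin{equation}\label{eq:meanvar}
|\E_\xi S_n|\le Cb,\qquad\big|\,\|S_n-\E_\xi S_n\|_{2,\xi}-\sqrt n\,\sigma\big|\le Cb .
\end{equation}

\emph{Step 2: removing the excursions.}
Let $\mathsf A=\{U\le R\}$, $X_k=Z_{km}$ and $n'=\lfloor n/m\rfloor\le N$. Define
\[
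Y_k=\mathsf M_{(k+1)m}-\mathsf M_{km},\qquad Y_k'=Y_k\one\{X_k\in\mathsf A,\ X_{k+1}\in\mathsf A\}.
\]
At most $2L_R$ of the $n'$ blocks have an endpoint outside $\mathsf A$. Each of these contributes at most $mB\le Cb$ to $S_n$, and so does the last incomplete block. The other blocks form at most $L_R+1$ runs. On each run the terms in $g$ telescope to two values at points of $\mathsf A$. Thus
\begin{equation}\label{eq:cut}
\Big|S_n-\sum_{k<n'}Y_k'\Big|\le Cb(1+L_R).
\end{equation}

Let $\E_k$ denote conditional expectation given $Z_0,\dots,Z_{km}$. Set $w_1=\one_{\mathsf A}Pu_R$ and $w_2(z)=\one_{\mathsf A}(z)\,b^{-2}\E_z|\mathsf M_m|^2$. On the event $\{X_k\in\mathsf A,X_{k+1}\notin\mathsf A\}$ we have $|Y_k|\le Cb\,u_R(X_{k+1})$. Since $\E_kY_k=0$, it follows that
\begin{equation}\label{eq:Y}
|Y_k'|\le Cb,\qquad|\E_kY_k'|\le Cb\,w_1(X_k),\qquad\E_k|Y_k'|^2\le b^2w_2(X_k).
\end{equation}

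\emph{Step 3: exponential moments.}
Let $I_i=\sum_{k<n'}w_i(X_k)$ for $i=1,2$. We claim that
\begin{equation}\label{eq:three}
\log\E_\xi e^{cL_R}\le Cp,\qquad\log\E_\xi e^{cI_1}\le Cp,\qquad\log\E_\xi e^{cI_2}\le1+n\sigma^2/b^2 .
\end{equation}
Since $\xi(U)\le R$, Lemma~\ref{lem:exc} gives $\PP_\xi(L_R\ge j)\le3e^p2^{-j}$. This proves the first bound.

By \eqref{eq:pot}, $\sum_{k<M}P^kw_1\le e/2$ on $\mathsf A$. Lemma~\ref{lem:khas} with $\ell=M$ then proves the second bound.

For the third, take $\ell=\lceil b^2/(m\sigma^2)\rceil$, or $\ell=N$ if $\sigma=0$. For $z\in\mathsf A$, \eqref{eq:second} and $m\sigma^2\le Cb^2$ give
\[
\sum_{k<\ell}P^kw_2(z)\le b^{-2}\E_z|\mathsf M_{\ell m}|^2\le C+\ell m\sigma^2/b^2\le C .
\]
Lemma~\ref{lem:khas} applies again, and $\lceil n'/\ell\rceil\le1+n\sigma^2/b^2$.

\emph{Step 4: conclusion.}
If $X\ge0$ and $\log\E e^X\le a$, then $\PP(X>a+t)\le e^{-t}$, so $\|X\|_r\le a+r$ for $r\ge1$. Apply \eqref{eq:pin} to the differences $Y_k'-\E_kY_k'$, and use \eqref{eq:cut}--\eqref{eq:three}:
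\[
\|S_n\|_{p,\xi}\le Cb\big\{\sqrt p\,\|I_2\|_{p/2,\xi}^{1/2}+p+\|I_1\|_{p,\xi}+\|L_R\|_{p,\xi}\big\}\le C_0\sqrt{pn}\,\sigma+Cpb .
\]
This fixes $C_0$ and proves the first assertion.

Now let $d=1$. By \eqref{eq:Y}, there is an absolute constant $C_1$ such that
\[
\E_ke^{\theta Y_k'/b}\le\exp\{C_1|\theta|(w_1+w_2)(X_k)\},\qquad-1\le\theta\le1 .
\]
The associated supermartingale at $2\theta$ and the Cauchy--Schwarz inequality give
\[
\E_\xi\exp\Big(\frac\theta b\sum_{k<n'}Y_k'\Big)\le\big(\E_\xi e^{2C_1|\theta|(I_1+I_2)}\big)^{1/2},\qquad|\theta|\le1/2 .
\]
Combining this with \eqref{eq:cut}, \eqref{eq:three} and H\"older's inequality, we get
\[
\log\E_\xi e^{\theta S_n/b}\le C(p+n\sigma^2/b^2),\qquad|\theta|\le c .
\]
This bound, Lemma~\ref{lem:zero} and \eqref{eq:meanvar} are the hypotheses of Lemma~\ref{lem:gauss} for $X=S_n$ and $s=\sqrt n\,\sigma$, with $Cb$ in place of $b$ and an absolute constant $A$.
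\end{proof}

\subsection{Unbounded functions}\label{sec:trunc}

Let $\Gamma(f)=\sum_{k\ge0}\|Q^k\bar f\|_{L^2(\pi)}$. When $\Gamma(f)<\infty$, the series defining $\sigma_\pi^2(f)$ converges, and the martingale of Step~1 is defined under $\PP_\pi$ with $\|\mathsf M_n\|_{2,\pi}=\sqrt n\,\sigma_\pi(f)$. Hence $|\,\|S_n\|_{2,\pi}-\sqrt n\,\sigma_\pi(f)|\le2\Gamma(f)$.

Let $f_B$ be the composition of $f$ with the projection onto the centered ball of radius $B$. Put $\Xi=\sum_{k<n}(|f(Z_k)|-B)_+$. Then
\begin{align*}
\|S_n(f)-S_n(f_B)\|_{p,\xi}&\le\|\Xi\|_{p,\xi}+\|\Xi\|_{2,\pi},\\
\sqrt n\,|\sigma_\pi(f)-\sigma_\pi(f_B)|&\le\|\Xi\|_{2,\pi}+2\Gamma(f)+2\Gamma(f_B).
\end{align*}
It follows that
\begin{equation}\label{eq:trunc}
\Err_{p,\xi}(f)\le\Err_{p,\xi}(f_B)+\|\Xi\|_{p,\xi}+C\sqrt p\,\{\|\Xi\|_{2,\pi}+\Gamma(f)+\Gamma(f_B)\},
\end{equation}
and the same inequality holds for $\Err'$. In this subsection and the next, $\Err$ is to be read as $\Err'$ when $f$ is vector-valued. Theorem~\ref{th:vec} is thus proved together with Theorems~\ref{th:uge}--\ref{th:wge}.

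\begin{proposition}\label{prop:general}
Assume H$(q)$ with $1\le q\le p$, and let $f$ be $1$-Lipschitz.
\begin{itemize}
\item[(i)] If $|f|\le U^{q/p}$, then $\Err_{p,\xi}(f)\le Cp\tau(K^qN)^{1/p}\{\log K+p\wedge\Lambda\}$.
\item[(ii)] If $|f|\le\log^\beta(eU)$, then $\Err_{p,\xi}(f)\le C_\beta\,p\tau\{(\log K+\Lambda)^{1+\beta}+p^\beta\log K\}$.
\end{itemize}
\end{proposition}

\begin{proof}
The level $R=2K(4\lceil N/p\rceil)^{1/q}$ is $\lceil N/p\rceil$-admissible. The level $R'=2K(4N)^{1/q}\ge R$ is $N$-admissible. In case (i), let $B=B'=(R')^{q/p}$. In case (ii), let $B=\log^\beta(eR')$ and $B'=C_\beta\{\log(eR')+p\}^\beta$, where $C_\beta=\sup_{x\ge0}(1+x)^\beta e^{-x}$. In both cases $1\le B\le B'$ and
\begin{equation}\label{eq:env}
|f|\le B\ \text{ on }\{U\le R'\},\qquad|f|\le B'(U/R')^{q/p}\ \text{ on }\{U>R'\}.
\end{equation}

\emph{The large values.}
Work under $\PP_\xi$ or $\PP_\pi$. Fix $0\le i<m$, let $X_k=Z_{i+km}$, and let $U_{(1)}\ge U_{(2)}\ge\dots$ be the ordered values of $U(X_0),\dots,U(X_N)$. Then $\{U_{(j)}>s\}=\{L_s\ge j\}$. We use \eqref{eq:count} with $M=N$, together with $u_{s\vee R'}\le u_s$ and $\int_0^\infty qs^{q-1}u_s\,ds\le2U^q$:
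\[
\E[U_{(j)}^q;\,U_{(j)}>R']=\int_0^\infty qs^{q-1}\PP(L_{s\vee R'}\ge j)\,ds\le2^{2-j}e(N+1)K^q\le e\,2^{-j}(R')^q .
\]
For $r\in\{2,p\}$, \eqref{eq:env} gives $(|f|-B)_+\le B'(U/R')^{q/r}\one\{U>R'\}$. Summing over $j$ and over the $m$ values of $i$, we get
\begin{equation}\label{eq:Xi}
\|\Xi\|_r\le mB'\sum_{j\ge1}(e2^{-j})^{1/r}\le CrmB' .
\end{equation}

\emph{The terms in $\Gamma$.}
By \eqref{eq:env}, $\|\bar f\|_{L^2(\pi)}\le CB'$. For $j\ge1$ put $x_j=(64K)^{-j}U$, so that $|P^j\bar f|\le x_j$ by \eqref{eq:skel}. If $q\ge2$, this gives $\|P^j\bar f\|_{L^2(\pi)}\le64^{-j}$.

If $q<2$, we use $|f|\le B'(1+U/R')^{q/2}$, Jensen's inequality and $P^jU\le K+x_j$ to obtain
\[
|P^j\bar f|\le\min\{x_j,\ CB'(1+x_j)^{q/2}\}\le CB'x_j^{q/2}.
\]
Thus $\|P^j\bar f\|_{L^2(\pi)}\le CB'8^{-j}$ in all cases. Since $Q$ is a contraction of $L^2(\pi)$, we get $\Gamma(f)\le CmB'$. The same bound holds for $f_B$, which is $1$-Lipschitz and satisfies \eqref{eq:env}. Now \eqref{eq:trunc} and \eqref{eq:Xi} give
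\begin{equation}\label{eq:reduce}
\Err_{p,\xi}(f)\le\Err_{p,\xi}(f_B)+Cp\tau B'\log K .
\end{equation}

\emph{The truncated function.}
We have $|f_B(z)-f_B(z')|\le2B\{1\wedge\dist(z,z')\}$, so $\|f_B\|_{(1)}\le\|f_B\|_{(0)}\le2B$ for every $\eta$. Take $\eta=1/(3\log R)$, for which $R^\eta\le e$. Proposition~\ref{prop:core} gives
\begin{equation}\label{eq:choice}
\Err_{p,\xi}(f_B)\le Cp\tau B\log R\le Cp\tau B(\log K+\Lambda).
\end{equation}

In case (ii), put $x=\log K+\Lambda$ and note that $\log(eR')\le C(x+\log p)$. Then $Bx\le C_\beta(x^{1+\beta}+p^\beta)$ and $B'\log K\le C_\beta(x^{1+\beta}+p^\beta\log K)$. So \eqref{eq:reduce} and \eqref{eq:choice} prove (ii).

In case (i), we may also take $\eta=1/(3\log K+p)\le q/p$. Then $BR^{-\eta}\ge1$ and
\[
|f_B|\le B(1\wedge U/R')^{q/p}\le B(U/R)^\eta .
\]
Using this bound when $\dist\ge1$ and the Lipschitz bound when $\dist<1$, we get $\|f_B\|_{(1)}\le2BR^{-\eta}$. Proposition~\ref{prop:core} gives $\Err_{p,\xi}(f_B)\le Cp\tau B(\log K+p)$. Since $B\le C(K^qN)^{1/p}$, this bound, \eqref{eq:choice} and \eqref{eq:reduce} prove (i).
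\end{proof}

\subsection{Proofs of Theorems~\ref{th:uge}--\ref{th:vec}}

\begin{proof}[Proof of Theorem~\ref{th:uge}]
By maximal coupling, H$(1)$ holds with $\dist(z,z')=\one\{z\ne z'\}$, $U=1$ and $K=8$. The level $R=8$ is $M$-admissible for every $M$. Proposition~\ref{prop:core} with $\eta=1/(3\log8)$ and $B=4\|f\|_\infty$ gives (i).

For (ii), let $F=\max_{j\le N}|f(\zeta_j)|$ and $\rho(s)=N\pi(|f|>s)$. Then $\PP(F>s)\ge\frac12\{1\wedge\rho(s)\}$. Choose $B=\inf\{s\ge0:\rho(s)\le1/6\}$. Since $\PP(F>s)\ge1/12$ for $s<B$, we have $B\le4\|F\|_p$. By (i), $\Err_{p,\pi}(f_B)\le Cp\tau\|F\|_p$.

Fix $s\ge B$ and $0\le i<\tau$, and consider the skeleton $(Z_{i+k\tau})_{k<N}$. From any state, the probability of a later visit to $\{|f|>s\}$ is at most $\rho(s)+\sum_{k\ge1}4^{-k}\le1/2$. Under $\PP_\pi$, the probability of at least $j$ visits is therefore at most $2^{1-j}\rho(s)\le2^{2-j}\PP(F>s)$.

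Consequently, the $j$-th largest value of $(|f|-B)_+$ along the skeleton has $L^r$ norm at most $2^{(2-j)/r}\|F\|_r$. Summing over $j$ and $i$ gives $\|\Xi\|_{r,\pi}\le Cr\tau\|F\|_r$ for $r\in\{2,p\}$.

Finally, $Q^k-\pi$ has norm at most $2$ on $L^1(\pi)$ and at most $2\cdot4^{-\lfloor k/\tau\rfloor}$ on $L^\infty(\pi)$. The Riesz--Thorin theorem, applied to each coordinate, gives $\Gamma(f)+\Gamma(f_B)\le C\tau\|f\|_{L^2(\pi)}\le C\tau\|F\|_p$. We conclude by \eqref{eq:trunc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:vge}]
Take $\dist(z,z')=\{V(z)+V(z')\}\one\{z\ne z'\}$ and $U=V$. Maximal coupling gives $\mathbf W_\dist(\mu,\nu)\le\|\mu-\nu\|_V$, and A\ref{A2} gives $\xi Q^k(V)\le\pi(V)+\cV$. Hence H$(1)$ holds with $K=4\cV$. A function with $|f|\le aV$ is $a$-Lipschitz, so Proposition~\ref{prop:general} applies to $f$ in the first case and to $f/C_\beta$ in the second.
\end{proof}

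\begin{proof}[Proof of Theorem~\ref{th:wge}]
The cost $\dist_0$ need not satisfy the triangle inequality. We replace it by
\[
\dist(z,z')=\inf\Big\{\sum_{i<j}\dist_0(z_i,z_{i+1}):\ j\ge1,\ z_0=z,\ z_j=z'\Big\}.
\]
A function is $a$-Lipschitz for $\dist$ if and only if it is $a$-Lipschitz for $\dist_0$. Gluing nearly optimal couplings along a path, and then minimizing over paths, gives
\[
\mathbf W_\dist(\delta_zQ^k,\delta_{z'}Q^k)\le2\varkappa^{1/2}2^{-k/\tau}\dist(z,z').
\]

Choose $o\in\Z$ with $V(o)\le\pi(V)$, and set $U=V(o)^{1/2}+\dist(o,\cdot)$. The sets $\{U<t\}$ are analytic. So $U$ is measurable for the universal completion of $\mathcal Z$, to which $Q$, $\pi$ and $\xi$ extend. We have $U\le2\pi(V)^{1/2}+V^{1/2}$, and hence
\[
\xi Q^k(U)\le\pi(U)+2\varkappa^{1/2}\{\pi(U)+\xi(U)\}\le18\,\cV^{1/2}.
\]
Thus H$(1)$ holds with $K=18\,\cV^{1/2}$. If $\sup_k\xi Q^k(V)\le\cV$, then H$(2)$ holds with the same $K$.

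Suppose that $[f]_{1/r,V}\le1$ for some $r\ge2$. Then $f$ is $1$-Lipschitz. By the mean value theorem,
\[
\big||f(z)|^{r/2}-|f(z')|^{r/2}\big|\le\tfrac r2(2\bar V)^{1/2-1/r}\mathsf c^{1/2}\bar V^{1/r}\le r\,\dist_0(z,z').
\]
Therefore $|f|^{r/2}\le rU$, which implies $|f|\le3U^{2/r}$. Apply Proposition~\ref{prop:general}(i) to $f/3$. The choice $(r,q)=(p,2)$ gives case (a), and $(r,q)=(2p,1)$ gives case (b).

If $[f]_{\beta,\log V}\le1$, concavity of the logarithm gives $[f]_{1/r,V}\le C_\beta r^\beta$ for every $r\ge2$. So $f$ is $C_\beta$-Lipschitz and $|f|\le C_\beta r^\beta U^{2/r}$ for every $r\ge2$. Choosing $r=2\log(eU(z))$ at each point $z$ yields $|f|\le C_\beta\log^\beta(eU)$. Proposition~\ref{prop:general}(ii) with $q=1$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:low}}

\emph{The chain.}
Let $H\ge1$ be an integer, $0<\epsilon\le4^{-H}$ and $\alpha=1\wedge(2/\tau)$. The state space is $\{0,\dots,H\}$. Independently at each step, the chain
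\begin{itemize}
\item stays where it is with probability $1-\alpha$;
\item moves from $x$ to $(x-1)_+$ with probability $\alpha(1-\epsilon)$;
\item is reset to $H$ with probability $\alpha\epsilon$.
\end{itemize}
Let $J_k\sim\operatorname{Bin}(k,\alpha)$ count the steps of the last two kinds among the first $k$. Put $V(x)=e4^x$. For $x\ge1$ we have $\pi(x)=\epsilon(1-\epsilon)^{H-x}\le\epsilon$, so $\pi(V)\le7$.

Drive two copies, started from $x>x'$, by the same steps. They differ at time $k$ only if no reset has occurred and the upper copy is at $x-J_k\ge1$. Since $\E4^{-J_k}=(1-3\alpha/4)^k\le4^{-k/\tau}$, A\ref{A2} holds with $\varkappa=2$. By Jensen's inequality, so does A\ref{A3} with the discrete cost. If $H=1$, the copies meet as soon as $J_k\ge1$, and A\ref{A1} holds.

Let $f$ be nondecreasing with $f(0)=0$, and put $D=\alpha^{-1}\sum_xf(x)$ and $\mu=n\alpha\epsilon$. Coupling with a stationary copy gives $Q^k\bar f(x)\le\E f((x-J_k)_+)$. Since $\sum_k\PP(J_k=i)=1/\alpha$, we get $\sum_{k\ge0}Q^k\bar f\le D$. Consequently,
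\[
n\pi(f)\le\mu D,\qquad n\sigma_\pi^2(f)\le2n\sum_{k\ge0}\pi(fQ^k\bar f)\le2\mu D^2 .
\]

\emph{A moment bound.}
Let $j$ be an integer with $\mu\le j\le n/2$, set $\ell=\lfloor n/(2j)\rfloor\ge n/(4j)$, and suppose that $\alpha\ell\ge H$. Consider $j$ consecutive windows of $2\ell$ steps. The events that a window has a reset in its first half are independent. Each has probability at least $1-e^{-\mu/(4j)}\ge\mu/(8j)$.

Condition on all these events and on the first reset time in each window. The later steps of each window keep their law. Since $f$ is nondecreasing, the conditional mean of the sum of $f$ over a window is at least
\[
\sum_{k<\ell}\E f((H-J_k)_+)=\frac1\alpha\sum_{i<H}f(H-i)\,\PP(J_\ell>i)\ge D/2 .
\]
The last inequality holds because $\PP(J_\ell\ge\lfloor\alpha\ell\rfloor)\ge1/2$. Jensen's inequality now gives
\begin{equation}\label{eq:low}
\|S_n\|_{p,\pi}-A\sqrt{pn}\,\sigma_\pi(f)\ge D\Big\{\frac j2\Big(\frac\mu{8j}\Big)^{j/p}-\mu-A\sqrt{2p\mu}\Big\}.
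\end{equation}

\emph{Choice of the parameters.}
Let $y=n\alpha/p\ge4$, and let $\delta\in(0,1)$ be small in terms of $A$. Both of the following choices satisfy $\epsilon\le4^{-H}$ and $\alpha\ell\ge H$.
\begin{enumerate}
\item Take $j=\lfloor p/3\rfloor$, $\mu=\delta j$ and any $1\le H\le\log_4y$. The bracket in \eqref{eq:low} is at least $j(\delta^{1/3}/4-\delta-A\sqrt{12\delta})\ge c_Ap$.
\item Take $j=1$, $\mu=\delta4^{-p}$ and $H=\lfloor p\rfloor$. The bracket is at least $\delta^{1/3}/16-\delta-A\sqrt{2\delta}\ge c_A$.
\end{enumerate}

Recall that $1/\alpha\ge\tau/2$. For (a), use the first choice with $H=1$ and $f(1)=1$.

For (b), use the first choice with $H=\lfloor\log_4y\rfloor\ge c\Lambda$ and $f=V^{1/p}\one\{x\ge1\}$. Then
\[
D\ge c\tau4^{H/p}(p\wedge H)\ge c\tau N^{1/p}(p\wedge\Lambda).
\]

For (c), take $f=(\log V)^\beta\one\{x\ge1\}$, so that $D\ge c_\beta\tau H^{1+\beta}$. The first choice with $H=\lfloor\log_4y\rfloor$ gives the order $p\tau\Lambda^{1+\beta}$, and the second gives $\tau p^{1+\beta}$. We keep the larger of the two. The bounds on the seminorms follow from $|f(x)-f(x')|\le f(x)\vee f(x')$. \qed

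\appendix
\section{Auxiliary results}

\begin{lemma}[Khas'minskii]\label{lem:khas}
Let $(X_k)$ be a Markov chain with kernel $P$. Let $w\ge0$ vanish outside a measurable set $\mathsf A$, and suppose that $\sum_{k<\ell}P^kw\le a$ on $\mathsf A$. Then, for every initial law and every $n$,
\[
\E\exp\Big(\frac1{2a}\sum_{k<n}w(X_k)\Big)\le2^{\lceil n/\ell\rceil}.
\]
\end{lemma}

\begin{proof}
Stopping at the first visit to $\mathsf A$ shows that the hypothesis holds at every state. Successive conditioning gives
\[
\E_z\Big(\sum_{k<\ell}w(X_k)\Big)^r\le r!\sum_{k_1\le\dots\le k_r<\ell}\E_z\prod_{i\le r}w(X_{k_i})\le r!\,a^r .
\]
Summing the exponential series gives the bound $2$ for one window of length $\ell$, from any starting point. The Markov property gives the general case.
\end{proof}

The next lemma uses a Cram\'er-type theorem of Rudzkis, Saulis and Statulevi\v cius; see \cite[Theorem~2.1]{djs}. Let $X_0$ have mean $0$, variance $1$ and cumulants satisfying $|\kappa_j|\le(j-2)!/\Delta^{j-2}$ for all $j\ge3$. If $\Delta$ exceeds an absolute constant, then
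\begin{equation}\label{eq:cramer}
\Big|\log\frac{\PP(X_0\ge x)}{\PP(G\ge x)}\Big|\le C\,\frac{1+x^3}\Delta,\qquad0\le x\le c\Delta .
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $b>0$, $s\ge0$ and $A\ge1$. Let $X$ be a real random variable with standard deviation $s_0$ such that
\begin{itemize}
\item[(a)] $\log\E e^{\pm X/b}\le A(p+s^2/b^2)$;
\item[(b)] $\E e^{\lambda X}\ne0$ for all complex $\lambda$ with $|\lambda|<1/b$;
\item[(c)] $|\E X|\le b$ and $|s_0-s|\le b$.
\end{itemize}
Then there is a coupling such that $\|X-sG\|_p\le C_A\,pb$.
\end{lemma}

\begin{proof}
By scaling, let $b=1$. The function $\psi(\lambda)=\log\E e^{\lambda X}$ is analytic in the unit disc, with $\psi(0)=0$. By convexity, $\operatorname{Re}\psi(\lambda)\le\psi(\operatorname{Re}\lambda)\le a:=A(p+s^2)$. Carath\'eodory's inequality for Taylor coefficients gives
\[
|\kappa_j(X)|\le2a\,j!,\qquad j\ge1 .
\]
In particular $\log\E e^{\lambda(X-\E X)}\le4a\lambda^2$ for real $|\lambda|\le1/2$. Hence $\|X-\E X\|_r\le C(\sqrt{ra}+r)$ for $r\ge2$.

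Let $C'_A$ be a large constant. If $s_0^2\le C'_Ap$, then $\|X\|_p$ and $\|sG\|_p$ are both at most $C_Ap$, and we are done.

Otherwise $a\le5As_0^2$. Put $X_0=(X-\E X)/s_0$. Since $j(j-1)\le6^{j-2}$ for $j\ge3$, both $X_0$ and $-X_0$ satisfy \eqref{eq:cramer} with $\Delta=s_0/(60A)$, which is large. Moreover $\|X_0\|_{2p}\le C_A\sqrt p$.

Let $F$ and $\Phi$ be the distribution functions of $X_0$ and $G$, and let $\omega(u)=\log\{u/(1-u)\}$. After decreasing $c$, \eqref{eq:cramer} implies $|F(x)-\Phi(x)|\le C/\Delta$ for $|x|\le c\Delta$. Using \eqref{eq:cramer} for the smaller tail and this bound for the larger one, we get
\[
|\omega(F(x))-\omega(\Phi(x))|\le C(1+|x|^3)/\Delta,\qquad|x|\le c\Delta .
\]
On the other hand, $(\omega\circ\Phi)'(x)\ge c(1+|x|)$ for all $x$.

Put $\varepsilon(y)=C_2(1+y^2)/\Delta$. Choose first $C_2$ large, then $c_2$ small, and then $C'_A$ large. For $|y|\le c_2\Delta$ we have $\varepsilon(y)\le(1+|y|)/2$, and the last two estimates give
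\[
F(y-\varepsilon(y))<\Phi(y)<F(y+\varepsilon(y)).
\]
So the quantile coupling $X_0=F^{-1}(\Phi(G))$ satisfies $|X_0-G|\le\varepsilon(G)$ on $\{|G|\le c_2\Delta\}$. By the Cauchy--Schwarz inequality on the complementary event,
\[
\|X_0-G\|_p\le\|\varepsilon(G)\|_p+\|X_0-G\|_{2p}\,\PP(|G|>c_2\Delta)^{1/(2p)}\le\frac{Cp}\Delta+C_A\sqrt p\,e^{-c\Delta^2/p}\le\frac{C_Ap}\Delta .
\]
Finally, $\|X-sG\|_p\le s_0\|X_0-G\|_p+|\E X|+\gamma_p|s_0-s|\le C_Ap$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{adam} R.~Adamczak. A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. \emph{Electron. J. Probab.} 13, 2008.
\bibitem{ab} R.~Adamczak and W.~Bednorz. Exponential concentration inequalities for additive functionals of Markov chains. \emph{ESAIM Probab. Stat.} 19, 2015.
\bibitem{bobkov} S.~G.~Bobkov. Berry--Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances. \emph{Probab. Theory Related Fields} 170, 2018.
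\bibitem{djs} H.~D\"oring, S.~Jansen and K.~Schubert. The method of cumulants for the normal approximation. \emph{Probab. Surv.} 19, 2022. arXiv:2102.01459.
\bibitem{source} A.~Durmus, E.~Moulines, A.~Naumov, S.~Samsonov and M.~Sheshukova. Rosenthal-type inequalities for linear statistics of Markov chains. arXiv:2303.05838.
\bibitem{hl2} Y.~Hafouta and J.~Lepp\"anen. Optimal CLT error bounds in the second order Wasserstein metric via Stein's method for weakly dependent sequences. arXiv:2610.30352.
\bibitem{hms} M.~Hairer, J.~C.~Mattingly and M.~Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149, 2011.
\bibitem{hl} D.~Huang and X.~Li. Bernstein-type inequalities for Markov chains and Markov processes: a simple and robust proof. arXiv:2408.04930.
\bibitem{jsf} B.~Jiang, Q.~Sun and J.~Fan. Bernstein's inequalities for general Markov chains. arXiv:1805.10721.
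\bibitem{jirak} M.~Jirak. Optimal Cram\'er-type moderate deviation principles, optimal transport and weak dependence. arXiv:2612.02925.
\bibitem{khas} R.~Z.~Khas'minskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.} 4, 1959.
\bibitem{lem} M.~Lema\'nczyk. General Bernstein-like inequality for additive functionals of Markov chains. \emph{J. Theoret. Probab.} 34, 2021.
\bibitem{mr} F.~Merlev\`ede and E.~Rio. Strong approximation for additive functionals of geometrically ergodic Markov chains. \emph{Electron. J. Probab.} 20, 2015.
\bibitem{ms} M.~Michelen and J.~Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020.
\bibitem{nagaev} S.~V.~Nagaev. Some limit theorems for stationary Markov chains. \emph{Theory Probab. Appl.} 2, 1957.
\bibitem{paulin} D.~Paulin. Concentration inequalities for Markov chains by Marton couplings and spectral methods. \emph{Electron. J. Probab.} 20, 2015.
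\bibitem{pxz} Y.~Peng, Y.~Xin and Z.~Zhang. Matrix probability inequalities under the spectral norm for martingales and ergodic Markov chains with applications in statistical learning. arXiv:2508.04327.
\bibitem{pinelis} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1994.
\bibitem{rio} E.~Rio. Upper bounds for minimal distances in the central limit theorem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45, 2009.
\bibitem{rugh} H.~H.~Rugh. Cones and gauges in complex spaces: spectral gaps and complex Perron--Frobenius theory. \emph{Ann. of Math.} 171, 2010.
\bibitem{zaitsev} A.~Yu.~Zaitsev. Estimates of transport distance in the central limit theorem. arXiv:2511.02033.
\bibitem{zx1} Y.~Zhang and Q.~Xie. Wasserstein-$p$ central limit theorem rates: from local dependence to Markov chains. arXiv:2601.08184.
\bibitem{zx2} Y.~Zhang and Q.~Xie. Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and stochastic approximation. arXiv:2609.09480.
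\bibitem{zhu} J.-X.~Zhu. Bernstein-type inequalities for Markov processes via resolvent estimates. arXiv:2611.21444.
\end{thebibliography}

\end{document}
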